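\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sv}{\mathbf s}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\rv}{\mathbf r}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Multiple Scattering of Waves in a Random Half-Space\\ to First Order in $1/k\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean intensity of a scalar wave in a half-space with Gaussian white-noise disorder is derived through first order in $1/k\ell$, at any depth and for arbitrary directions, with absorption and moving scatterers. An estimate valid for diagrams of any order shows that only two effects survive. One is the crossing of two impurity lines anywhere along a ladder. The other is the reflection of grazing waves in a surface layer of thickness $\sqrt{\ell/k}$. It is present in an index-matched medium, has strength $\pi/4-2/3$, and is missing from earlier first-order treatments. The resulting transport equation is solved in terms of Chandrasekhar's $H$-function, without images and without the diffusion approximation. The solution is reciprocal and conserves energy. In a non-absorbing medium the interference correction tends to a nonzero constant at infinite depth, and the Milne number becomes $0.7104+M_1/k\ell$ with $0.059<M_1<0.067$.
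\end{abstract}
\maketitle

\section{Introduction.}
Interference between multiply scattered waves leads to Anderson localization of electrons \cite{And}. For light its best known trace is the coherent backscattering peak \cite{exp}. When the mean free path $\ell$ is much longer than the wavelength, the theory has two levels of accuracy.

(1)\ \underline{Zeroth order in $1/k\ell$.} Ladder diagrams give radiative transfer \cite{Ch,Sob}, and maximally crossed diagrams give the peak \cite{AWM}. For a half-space of point scatterers both are known exactly \cite{GDR,NL}. Both have recently been obtained as a kinetic limit of Maxwell's equations \cite{Wu}. At this order the peak carries no energy.

(2)\ \underline{First order in $1/k\ell$.} Slavov \cite{Sl} calculated the ladder and maximally crossed intensities at all depths and angles, treating the boundary by images. He found that the total coherent intensity is proportional to $1/k\ell$ and vanishes at infinite depth. These two series cannot be the whole answer, since their sum does not conserve energy \cite{Fi}. In an infinite medium the first-order corrections to the transport coefficients are known \cite{KB,EBW}. The work closest to ours is that of Knothe and Wellens \cite{KW}. For a slab at normal incidence they found by Monte Carlo integration that the peak carries the fraction $0.42/k\ell$ of the flux, and traced it to double scattering. They showed that flux conservation is restored when the same crossed diagram is also inserted into the ladder. They used the Green function of the infinite medium up to the surface.

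Three questions remain. Is this list of first-order effects complete when there is a boundary? Can the intensity be found explicitly? Does interference really disappear deep in the medium?

We show that the list is not complete. The boundary gives a further term, which at normal incidence redistributes the fraction $0.173/k\ell$ of the flux. We also show that no other diagram contributes. We then obtain the whole intensity, Eqs.~(\ref{depth}) and (\ref{S})--(\ref{h}), and find that its interference part does not vanish at infinite depth.

The derivation is perturbative in the usual sense. Every diagram is expanded in $1/k\ell$, and the coefficients of zeroth and first order are summed. We make no claim about the convergence of the sum of the remainders. The familiar infinite subseries of them are of order $\ln(k\ell)/(k\ell)^2$ \cite{EBW,KW}.

\section{Model and notations.}
\subsection{The medium and the measured quantities.}
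Let $1/\ell=1/\ell_e+1/\ell_i$, where $\ell_e$ is the Born elastic mean free path and $\ell_i$ is the absorption length. We measure lengths in units of $\ell$ and put $\kappa=k\ell$, $\ep=1/\kappa$, $\omega=\ell/\ell_e$. The field obeys
\begin{equation}
\left[\nabla^2+\kappa^2+\theta(z)\big(i(1-\omega)\kappa+V-v_0\big)\right]E=0,\qquad
\overline{V(\xv,t)V(\yv,0)}=4\pi\omega f(t)\,\delta(\xv-\yv).
\end{equation}
Here $V$ is Gaussian with zero mean and is frozen during the passage of the wave. The factor $0<f(t)\le f(0)=1$ describes the motion of the scatterers. As in Ref.~\cite{Sl} we write $g=\omega f(t)$. The real constant $v_0$ cancels the real part of the bulk self-energy on shell, including its ultraviolet divergences. The medium is therefore index matched.

We study $\Gamma(\xv,\yv)=\overline{E(\xv,t)E^*(\yv,0)}$. An impurity line joining the two amplitudes carries $4\pi g$. A line with both ends on one amplitude carries $4\pi\omega$.

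Brackets denote the angular average $\int d\Omega/4\pi$, and $\mu=s_z$ for a unit vector $\sv$. The intensity $I(z,\sv)$ is the Wigner transform of $\Gamma$ integrated over the modulus of the wave vector, normalized by $\av I=\Gamma(\xv,\xv)=:J(z)$. A wave of unit amplitude is incident along $\sv_a$, and reflection is observed along $-\sv_b$. The $z$-components of $\sv_a,\sv_b$ are $a,b>0$. The incident flux is $a$, and we write the reflected flux as $\int S(\sv_a,\sv_b)\,d\Omega_b/4\pi$.

All asymptotic formulas are understood after integration over the directions of incidence and observation with smooth weights independent of $\ep$. The weight of $\sv_a$ vanishes near grazing incidence. A detector inside the medium also has fixed smooth windows, in the depth $z>0$ and in the relative coordinate. Thus the energy in the peak is counted, but its top, of width $\ep$, is not resolved.

\subsection{The averaged Green function.}
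The one-line self-energy is $i\omega\kappa$ to leading order. We therefore expand around the outgoing solution of $[\nabla^2+\kappa^2+i\kappa\theta(z)]G=-\delta$. For $z,z'>0$ its Fourier transform in the transverse coordinate $\rho$ is
\begin{equation}\label{G}
\hat G=\frac{i}{2p}\left[e^{ip|z-z'|}+R\,e^{ip(z+z')}\right],\qquad
R=\frac{p-p_0}{p+p_0}=\frac{i\kappa}{(p+p_0)^2}.
\end{equation}
Here $p_0^2=\kappa^2-k_\perp^2$, $p^2=p_0^2+i\kappa$, and both roots lie in the closed first quadrant. We call the two terms $G_B$ and $G_R$. The first is $G_B=e^{ip_*r}/4\pi r$ with $p_*^2=\kappa^2+i\kappa$.

Since ${\rm Im}\,p^2=\kappa$, we can use $\mu={\rm Re}\,p/\kappa$ instead of $k_\perp$:
\begin{equation}\label{mu}
p=\kappa\mu+\frac{i}{2\mu},\qquad |k_\perp dk_\perp|=|p|^2\frac{d\mu}{\mu},\qquad
|R|\le\min\Big(1,\frac{\kappa}{|p|^2}\Big)\le\min\Big(1,\frac{\ep}{\mu^2}\Big).
\end{equation}
The range is $0<\mu\le\mu_*={\rm Re}\sqrt{1+i\ep}=1+O(\ep^2)$. Outside the medium the direction cosine is $\mu_0=p_0/\kappa$, with $\mu_0^2=\mu^2-\ep^2/4\mu^2$. Away from grazing directions $\mu-\mu_0$ and $|R|^2$ are $O(\ep^2)$, so the entrance of the incident wave has no first-order correction.

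\subsection{Selection of the diagrams.}
Every diagram is a ladder with insertions. An insertion is either an irreducible vertex other than a rung, or a part of the self-energy not contained in $G$. Appendix 1 gives the following estimates for any $w$ with $1/4<w<1/3$.

1/ Each insertion supplies a factor $O(\ep^{2w})$, so two insertions give $O(\ep^{4w})$.

2/ A single skeleton insertion with three or more impurity lines gives $O(\ep^{4w})$.

3/ An insertion which itself contains a self-energy insertion gives $o(\ep)$.

Since $4w>1$, all these diagrams are $o(\ep)$. There remain the ladders built from the full function (\ref{G}), and the ladders with one skeleton insertion having one or two impurity lines.

\section{Ladder diagrams in the ray approximation.}
We first recall the classical solution \cite{Ch,Sob}. Define the ray integral
\begin{equation}
(TQ)(z,\sv)=\int_0^\infty\theta\Big(\frac{z-y}{\mu}\Big)e^{-(z-y)/\mu}\,Q(y,\sv)\frac{dy}{|\mu|}.
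\end{equation}
On isotropic sources $\Lambda=\av T$ has the kernel $\frac12E_1(|z-z'|)$. The sum of the ladders in the half-space has the Wiener--Hopf factorization
\begin{equation}\label{WH}
\LL=(1-g\Lambda)^{-1}=(1+\Phi)(1+\Phi^{\rm T}),\qquad (\Phi F)(z)=\int_0^z\Phi(z-y)F(y)\,dy .
\end{equation}
Here
\begin{equation}
H(\mu)=1+\int_0^\infty\Phi(z)e^{-z/\mu}dz
=\exp\left[-\frac{\mu}{\pi}\int_0^\infty\ln\Big(1-g\frac{\arctan P}{P}\Big)\frac{dP}{1+\mu^2P^2}\right],
\end{equation}
\begin{equation}\label{Phi}
\Phi(z)=\frac{\chi(1-\chi^2)\,e^{-\chi z}}{(\chi^2+g-1)H(1/\chi)}
+\frac g2\int_0^1\frac{e^{-z/\nu}\,d\nu}{\nu H(\nu)\left[(1-g\nu\,{\rm artanh}\,\nu)^2+(\pi g\nu/2)^2\right]},
\end{equation}
and $\chi\in(0,1)$ solves $g\,{\rm artanh}\,\chi=\chi$. For $g=1$ the first term of (\ref{Phi}) is $\sqrt3$.

The zeroth-order intensities are
\begin{equation}\label{Ia}
J_a=\LL e^{-z/a}=H(a)(1+\Phi)e^{-z/a},\qquad I_a=4\pi\delta(\sv-\sv_a)e^{-z/a}+gTJ_a .
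\end{equation}
At the surface $J_a(0)=H(a)$ and
\begin{equation}
i_a(\sv):=I_a(0,\sv)=4\pi\delta(\sv-\sv_a)+\theta(-\mu)\frac{g\,aH(a)H(-\mu)}{a-\mu}.
\end{equation}
Equation (\ref{Ia}) gives $(\partial_z+1/a)(\theta J_a)=H(a)(\delta+\Phi)$. Since $T$ is a convolution, we obtain for $z>0$ a form of the principle of invariance,
\begin{equation}\label{inv}
(\partial_z+1/a)I_a=H(a)\Psi,\qquad \Psi=gT(\delta+\Phi).
\end{equation}
The function $\Psi$ does not depend on $\sv_a$. Its Laplace transform is
\begin{equation}\label{Psi}
\hat\Psi_u(\mu)=\int_0^\infty e^{-uz}\Psi\,dz=g\,\frac{H(1/u)-\theta(-\mu)H(-\mu)}{1+u\mu}.
\end{equation}

\section{The boundary layer.}
By (\ref{G}) and (\ref{mu}), the exact step of the ladder is
\begin{equation}
4\pi\int|G|^2d^2\rho=\frac12\int_0^{\mu_*}\frac{d\mu}{\mu}\left|e^{ip|z-z'|}+Re^{ip(z+z')}\right|^2=\Lambda+\delta\Lambda+O(\ep^2),
\end{equation}
\begin{equation}\label{dL}
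\delta\Lambda=\frac12\int_0^{\mu_*}\frac{d\mu}{\mu}\left\{|R|^2e^{-(z+z')/\mu}+2\,{\rm Re}\big(Re^{2i\kappa\mu z_<}\big)e^{-z_>/\mu}\right\},
\end{equation}
where $z_<$ and $z_>$ are the smaller and the larger of $z,z'$. The coefficient $R$ is of order one for $\mu\lesssim\ep^{1/2}$, although only the imaginary part of the refractive index jumps. These directions carry a flux of order $\ep$ and must be kept.

We have $|\delta\Lambda|\le\frac32\int|R|e^{-z_>/\mu}d\mu/\mu$. Hence $\sup_z\int|\delta\Lambda|\,dz'=O(\ep^{1/2})$ and $\iint|\delta\Lambda|=O(\ep\ln\kappa)$. A ladder containing $\delta\Lambda$ twice is therefore $O(\ep^{3/2}\ln\kappa)$.

A single $\delta\Lambda$ stands between two ladder intensities $u(z)$ and $v(z')$. Their derivatives are integrable and at most logarithmic at the surface. For any $\beta<1$, the difference $u(z)v(z')-u(0)v(0)$ and its total variation in $z_<$ are thus $O(z_>^\beta)$. In the second term of (\ref{dL}) we may integrate by parts in $z_<$, which gains $\ep/\mu$. The error made by replacing $uv$ with $u(0)v(0)$ is then at most
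\begin{equation}
C\int_0^{\mu_*}\mu^\beta\left[\mu|R|^2+|R|\min(\mu,\ep/\mu)\right]d\mu=O(\ep^{1+\beta/2}).
\end{equation}
Only the integral of $\delta\Lambda$ is needed. With $\tau=2\kappa\mu^2$,
\begin{equation}
\iint\delta\Lambda\,dz\,dz'=\frac{\ep}{8}\int_0^\infty\left[|R|^2+4\,{\rm Re}\frac{R}{1-i\tau}\right]d\tau+O(\ep^2).
\end{equation}
From (\ref{G}), $R=2i\tau/(\tau+i+\sqrt{\tau^2-1})^2$. This gives
\begin{align}
\tau&=\sin\vartheta\le1:& R&=-ie^{i\vartheta}\tan\frac\vartheta2,& {\rm Re}\frac{R}{1-i\tau}&=\frac{\tau^2}{1+\tau^2};\nonumber\\
\tau&=\cosh\vartheta\ge1:& R&=e^{-\vartheta}\,\frac{1+i\sinh\vartheta}{\cosh\vartheta},& {\rm Re}\frac{R}{1-i\tau}&=\frac{\tau^2}{1+\tau^2}-\frac{\sqrt{\tau^2-1}}{\tau}.\label{R}
\end{align}
The last column integrates to $1-\pi/4$ over the first range and to $\pi/4-1$ over the second, so it drops out. The integrals of $|R|^2$ are $\pi-3$ and $1/3$. Therefore
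\begin{equation}\label{c}
\delta\Lambda\simeq\frac{c\,\ep}{2}\,\delta(z)\delta(z'),\qquad c=\frac\pi4-\frac23,
\end{equation}
with both delta functions just inside the medium.

It follows that the layer holds the additional mean intensity $\frac12c\ep gJ(0)\delta(z)$. Scattering converts it into an isotropic source $\frac12c\ep g^2J(0)\delta(z)$.

Reflection also acts on the waves that leave. By (\ref{G}), the outgoing flux in the interval $d\mu_0$ is
$\frac12\mu_0d\mu_0\,(1-|R|^2)\int gJe^{-z/\mu}dz/\mu$.
Replacing $\mu$ by $\mu_0$ in the last integral changes the total by $O(\ep^{3/2}\ln\kappa)$. Now $\mu_0^2=\ep(\tau-1/\tau)/2$, and (\ref{R}) shows that $|R(1/\tau)|=|R(\tau)|$. The flux lost at grazing exit is thus
\begin{equation}\label{graz}
\frac{\ep}{8}\,gJ(0)\int_1^\infty|R|^2\Big(1+\frac1{\tau^2}\Big)d\tau=\frac{c\,\ep}{2}\,gJ(0).
\end{equation}

Finally, the boundary adds $4\pi\omega G_R(\xv,\xv)=-i\omega\int_{p_*}^{i\infty}Re^{2ipz}dp$ to the one-line self-energy. We move the contour to the ray $p_*+iy$, $y>0$, where $|R|\le\kappa/(\kappa^2+y^2)$. The term is then seen to be at most $Ce^{-z/\mu_*}\min(1,\ep/z)$. Its integral over depth is $O(\ep\ln\kappa)$. A self-energy enters the intensity with a factor $\ep$, so this term is negligible. So is the bulk remainder $i\omega\kappa(\mu_*-1)=O(\ep)$.

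\section{Diagrams with two impurity lines.}
Let $\Gamma_a$ be the ladder correlation which arrives at an insertion from the source. By reciprocity, the part of the diagram between the insertion and the detector is a ladder correlation $\Gamma_b$ of the same kind. Appendix 2 shows that, with an error $o(\ep)$, we may put $G=e^{i\kappa r}/4\pi r$ inside the insertion and use the local form
\begin{equation}\label{loc}
\Gamma_{a,b}(\xv,\yv)=\av{I_{a,b}(z,\sv)\,e^{i\kappa\sv\cdot\rv}},\qquad \rv=\xv-\yv .
\end{equation}
The insertion can then be evaluated for a plane wave scattered from $\sv'$ into $\sv$. We normalize the vertex so that one rung equals $g$.

The crossed vertex is
\begin{equation}\label{cross}
4\pi g^2\int|G|^2e^{i\kappa(\sv+\sv')\cdot\rv}d^3r
=g^2\int_0^\infty\frac{\sin(\kappa|\sv+\sv'|r)}{\kappa|\sv+\sv'|r}\,dr=\frac{\pi\ep g^2}{2|\sv+\sv'|}.
\end{equation}

In the other two vertices one amplitude visits $\xv,\yv,\xv$, while the other visits only $\yv$. With $\xi=|\sv-\sv'|<2$ their sum is
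\begin{equation}
4\pi g\omega\int(G^2+G^{*2})\,e^{i\kappa(\sv-\sv')\cdot\rv}d^3r
=g\omega\int_0^\infty\frac{\sin[(2+\xi)\kappa r]-\sin[(2-\xi)\kappa r]}{\xi\kappa r}\,dr=0 .
\end{equation}

The two-line self-energy is $(4\pi\omega)^2G^3$. On shell its real part is cancelled by $v_0$, and its imaginary part is
\begin{equation}
\omega^2\int_0^\infty\frac{\sin3\kappa r\,\sin\kappa r}{\kappa r^2}\,dr=\frac{\pi\omega^2}{2}.
\end{equation}
This raises the extinction by $\pi\ep\omega^2/2$, in agreement with Refs.~\cite{EBW,KW}.

The propagation from the last rung to a detector inside the medium is given by $T$, with no further first-order term (Appendix 3). Collecting all contributions, we find that through first order the intensity obeys
\begin{equation}\label{RTE}
\mu\,\partial_zI+I-g\av I=\frac{\pi\ep}{2}\left[g^2\!\int\!\frac{d\Omega'}{4\pi}\frac{I(z,\sv')}{|\sv+\sv'|}-\omega^2I\right]+\frac{c\,\ep}{2}\,g^2J(0)\,\delta(z),
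\end{equation}
with incoming intensity $4\pi\delta(\sv-\sv_a)$. The bracket is the local form of the processes of Ref.~\cite{KW}. It expresses interference as a change of the cross section, as was done for electrons in Ref.~\cite{DKG}. The last term is the boundary contribution.

The sums over the number of rungs converge absolutely for $g<1$. The case $g=1$ is understood as the limit $\omega\to1$ of a static medium.

\section{The intensity at all depths and angles.}
\subsection{Inside the medium.}
Write $1/|\sv+\sv'|=1+(1/|\sv+\sv'|-1)$. The constant and the term $-\omega^2I$ only change the depth scale and the value of $g$:
\begin{equation}
\tilde z=\Big(1+\frac{\pi\ep}{2}\omega^2\Big)z,\qquad \tilde g=\frac{g+\pi\ep g^2/2}{1+\pi\ep\omega^2/2}.
\end{equation}
What remains on the right of (\ref{RTE}) is, to first order, the known source $\ep g^2Q$, where
\begin{equation}\label{Q}
Q(z,\sv)=\frac\pi2\int\frac{d\Omega'}{4\pi}\Big(\frac1{|\sv+\sv'|}-1\Big)I_a(z,\sv')+\frac c2H(a)\,\delta(z).
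\end{equation}
The response $u$ to $Q$ satisfies $u=TQ+gT\av u$, so $\av u=\LL\av{TQ}$. Hence
\begin{equation}\label{depth}
\boxed{\,I(z,\sv)=I_a(\tilde z,\sv;\tilde g)+\ep g^2\big[\,TQ+g\,T\LL\av{TQ}\big](z,\sv)+o(\ep).\,}
\end{equation}
Every factor is given by (\ref{WH})--(\ref{Ia}). The Taylor coefficients in $f$ are the partial intensities with a fixed number of lines joining the two amplitudes.

The maximally crossed series studied in Ref.~\cite{Sl} is the part in which the vertex (\ref{cross}) has no rung on either side:
\begin{equation}\label{IC}
I^C(z,\sv)=\frac{\pi\ep g^2}{2|\sv+\sv_a|}\;\frac{a\left[e^{-z/a}-\theta(\mu)e^{-z/\mu}\right]}{a-\mu}+o(\ep).
\end{equation}
It decays exponentially with depth. The other corrections in (\ref{depth}) are of the same order.

\subsection{Reflected intensity.}
Let $v$ solve the zeroth-order transport equation without sources. Subtracting the equations for $u(z,\sv)$ and $v(z,-\sv)$, each multiplied by the other function, we get
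\begin{equation}\label{Green}
\partial_z\av{\mu\,v(z,-\sv)\,u(z,\sv)}=\av{v(z,-\sv)\,Q(z,\sv)}.
\end{equation}
For $v=I_b$ this gives $b\,u(0,-\sv_b)=\int_0^\infty\av{I_b(z,-\sv)Q}dz$. Introduce the symmetric form
\begin{equation}
B(F,F')=\iint\frac{d\Omega\,d\Omega'}{(4\pi)^2}\,F(\sv)F'(\sv')\Big(\frac1{|\sv-\sv'|}-1\Big).
\end{equation}
Since $1/|\sv-\sv'|=\sum_{l\ge0}P_l(\sv\cdot\sv')$, we have $B=\sum_{l\ge1}F_lF'_l$ with $F_l=\av{P_lF}$ whenever one argument is axially symmetric. Substitution of (\ref{Q}) yields
\begin{equation}\label{S}
\boxed{\,S(\sv_a,\sv_b)=\frac{ab}{a+b}\,\tilde g\,H(a;\tilde g)H(b;\tilde g)+\frac{\ep g^2}{2}\big[\pi W(\sv_a,\sv_b)+c\,H(a)H(b)\big]+o(\ep),\,}
\end{equation}
where $W=\int_0^\infty B(I_a,I_b)\,dz$. If the detector accepts grazing directions, the flux (\ref{graz}) must be subtracted.

The depth integral can be done. By (\ref{inv}),
\[
\Big(\partial_z+\frac1a+\frac1b\Big)B(I_a,I_b)=H(a)B(\Psi,I_b)+H(b)B(\Psi,I_a).
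\]
Integrating over $z$, we obtain
\begin{equation}\label{W}
W=\frac{ab}{a+b}\big[B(i_a,i_b)+H(a)h(b)+h(a)H(b)\big],
\end{equation}
with $h(a)=\int_0^\infty B(\Psi,I_a)\,dz$. Equation (\ref{inv}) also gives
\begin{equation}\label{Duh}
I_a(z)=i_ae^{-z/a}+H(a)\int_0^ze^{-(z-y)/a}\Psi(y)\,dy .
\end{equation}
The second term contributes $\frac12H(a)\iint e^{-|z-y|/a}B(\Psi(z),\Psi(y))\,dz\,dy$ to $h$. By Parseval's formula,
\begin{equation}\label{h}
h(a)=B(\hat\Psi_{1/a},i_a)+\frac{aH(a)}{\pi}\int_0^\infty\frac{B(\hat\Psi_{iP},\hat\Psi_{-iP})}{1+a^2P^2}\,dP .
\end{equation}
For $g=1$ the pole of $\hat\Psi_{iP}$ at $P=0$ is isotropic and drops out of $B$.

In view of (\ref{Psi}), the reflected intensity is now expressed by quadratures of $H$ alone. It is symmetric in $\sv_a$ and $\sv_b$, as reciprocity requires. Its only dependence on the azimuth is the term $1/|\sv_a-\sv_b|$ in $B(i_a,i_b)$, which is the wing of the backscattering peak.

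\section{Integral intensities and the energy balance.}
At normal incidence the flux carried by (\ref{IC}) is
\begin{equation}\label{cone}
\frac{\pi\ep g^2}{4}\int_0^1\frac{b\,db}{(1+b)\sqrt{2-2b}}=\frac\pi4\left[\sqrt2-\ln(1+\sqrt2)\right]\frac{g^2}{k\ell}=0.4185\,\frac{g^2}{k\ell}.
\end{equation}
This is the exact value of the coefficient $0.42$ of Ref.~\cite{KW}.

Now let the medium be static, $g=\omega$. Since $\av{1/|\sv+\sv'|}=1$, the bracket in (\ref{RTE}) has zero angular average. Integration of (\ref{RTE}) over directions and depth gives
$a=\int S\,d\Omega_b/4\pi+(1-\omega)\int J\,dz-\frac12c\ep\omega^2H(a)$, or
\begin{equation}
a=\left[\int S\,\frac{d\Omega_b}{4\pi}-\frac{c\,\ep}{2}\omega H(a)\right]+(1-\omega)\left[\int_0^\infty J\,dz+\frac{c\,\ep}{2}\omega H(a)\right].
\end{equation}
The first bracket is the reflected flux, corrected by (\ref{graz}). The second term is the absorbed flux, including absorption in the boundary layer. Specular reflection of the incident wave is $O(\ep^2)$. Thus {\bf energy is conserved through first order, for any absorption and any non-grazing incidence}. This also checks (\ref{c}) against (\ref{graz}), which were calculated separately.

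For $\omega=1$ the two effects balance one at a time. First, $\int W\,d\Omega_b=0$, so the other terms of (\ref{W}) give the angular shape of the deficit that compensates (\ref{cone}). Second, the boundary removes the flux $\frac12c\ep H(a)$ from grazing directions and returns it with the distribution $H(b)$. With $H(1)=2.90781$ \cite{Ch}, this flux is $0.173/k\ell$ at normal incidence.

\section{Large depths in the stationary case.}
Let $g=1$. The solution of the classical Milne problem is $\psi=Tj$, where
\begin{equation}
j(z)=z+q(z)=\frac1{\sqrt3}\Big(1+\int_0^z\Phi(y)\,dy\Big).
\end{equation}
By (\ref{Phi}), $q$ increases from $1/\sqrt3$ to its limit, the Milne number $M=0.710446$. We also have $\av\psi=j$, $\av{\mu\psi}=-1/3$ and $\psi(0,-m)=H(m)/\sqrt3$ for $m>0$. The difference $\tilde\psi=\psi-(z+M-\mu)$ decays exponentially.

If $u$ is bounded and has no incoming part, Eq.~(\ref{Green}) with $v=\psi$ gives
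\begin{equation}\label{uinf}
u(\infty)=3\int_0^\infty\av{\psi(z,-\sv)\,Q(z,\sv)}dz .
\end{equation}

\subsection{The limiting intensity.}
Inserting (\ref{Q}), we find the limit of the two-term expansion (\ref{depth}):
\begin{equation}\label{inf}
I(\infty)=\sqrt3\,aH(a)+\frac{1}{k\ell}\left[\frac{\sqrt3}{2}\,cH(a)+\frac{3\pi}{2}D(a)\right],\qquad
D(a)=\int_0^\infty B(\psi,I_a)\,dz .
\end{equation}
The harmonic $l=1$ does not contribute to $D$, because $I_a$ carries no net flux.

The function $D$ comes from the crossed vertex. Appendix 4 shows that $D(1)>0.01$. Hence {\bf at normal incidence the interference correction has a strictly positive limit at infinite depth}. The crossing changes the directions of the waves near the surface, and so changes their chance of penetrating. The ladder then carries this change to any depth.

Isotropic illumination gives a constant zeroth-order intensity, which $B$ annihilates. Therefore $\int_0^1D(a)\,da=0$, and $D$ is negative for some oblique directions.

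\subsection{The Milne number.}
Consider (\ref{RTE}) with no incident wave and flux $-1/3$. The source (\ref{Q}) becomes
\[
Q=\frac\pi2\sum_{l\ge1}(-1)^l\psi_l(z)P_l(\mu)+\frac c2\,j(0)\,\delta(z).
\]
The term $l=1$ is $\pi\mu/6$, and the response to it is $\pi\tilde z/6$. The other terms are treated by (\ref{uinf}). Far from the surface, therefore,
\begin{equation}\label{Milne}
J\simeq\frac{z}{\ell_t}+M+\frac{M_1}{k\ell},\qquad \ell_t=1-\frac{2\pi}{3k\ell},\qquad
M_1=\frac\pi8-\frac13+\frac{3\pi}{2}\sum_{l\ge2}\int_0^\infty\psi_l^2\,dz .
\end{equation}
The length $\ell_t$ reproduces the known correction to the bulk conductivity \cite{KB}. The extrapolation length is $(M+M_1/k\ell)\,\ell_t$.

To bound the sum, multiply the transport equation for $\tilde\psi$ by $\tilde\psi$ and integrate:
\[
\sum_{l\ge2}(2l+1)\int_0^\infty\psi_l^2\,dz=\frac12\av{\mu\,\tilde\psi(0,\mu)^2}\le\frac14\int_0^1\mu(\mu-M)^2d\mu<0.0072 .
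\]
Since $2l+1\ge5$, we conclude that
\begin{equation}
0.059<M_1<0.067 .
\end{equation}
The boundary term $\pi/8-1/3$ makes up at least $89\%$ of $M_1$. It is lost if the Green function of the infinite medium is used.

\section{Conclusion.}
Equations (\ref{depth}) and (\ref{S})--(\ref{h}) give the mean intensity in a random half-space, and the intensity reflected from it, through first order in $1/k\ell$. They hold for oblique incidence, absorption and moving scatterers, and they conserve energy in the static case.

The maximally crossed series is only one of the first-order terms. When the same crossing is allowed anywhere along the path, interference affects the intensity at every depth. The damping of the mean field makes the surface reflect grazing waves, and this adds a term of the same order. That term dominates the correction to the Milne number.

The results apply to scalar waves and Gaussian white noise, at fixed angular resolution. The first-order correction at the top of the peak is not determined here. The value of $c$ assumes a surface that is sharp on the scale $\sqrt{\ell/k}$, and a real index mismatch much smaller than $1/k\ell$.

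\appendix
\section*{Appendix}
\subsection*{1. Estimate of an arbitrary diagram.}
\emph{Norms.} For a kernel $F$ on the half-space, let $\|F\|_s$ be the larger of $\sup_\xv\|F(\xv,\cdot)\|_{L^s}$ and $\sup_\yv\|F(\cdot,\yv)\|_{L^s}$. Let $\|F\|$ be its operator norm on $L^2$, so that $\|F\|\le\|F\|_1$. Constants $C$ do not depend on $\ep$.

From $|\hat G|\le e^{-|z-z'|/2\mu}/|p|$ and (\ref{mu}) we get $\|G\|\le4\ep$ and $\|G\|_2\le C$. With $Z=z+z'$ and $|pR|\le\min(2\kappa\mu,1/\mu)$ we also get
\begin{equation}\label{GR}
|G_R|\le C\min(\kappa^{1/2},1/Z)\,e^{-Z/3},\qquad \int|G_R|^2d^2\rho\le CE_1(Z/\mu_*).
\end{equation}
Together with the explicit form of $G_B$, this shows that $\|G\|_s\le C$ for each $2\le s<3$.

Put $N(F)=\|F\|_\infty+\kappa\|F\|_2+\kappa^2\|F\|$. For any bounded operator $A$, the Cauchy--Schwarz inequality and interpolation give
\begin{equation}\label{N}
N(GAG)\le C\|A\|,\qquad N(GAF)+N(FAG)\le C\ep\|A\|N(F),\qquad \|F\|_{1/w}\le\ep^{2w}N(F).
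\end{equation}
Here $0\le w\le1/2$, and any $G$ may be replaced by $G^\dagger$.

The kernels of the angle-averaged incident wave and of a far detector have transverse transforms bounded by $C\mu|p|^{-2}e^{-Z/2\mu}$. Hence they have $N\le C$. An inner detector gives a kernel $G^\dagger AG$ with bounded $A$. A rung is a bounded multiplication operator. Thus every ladder correlation has $N\le C$. The same holds after multiplication by $e^{z/4}$, which makes the final integration over depth convergent.

\emph{The graph.} Contract each of the $n\ge2$ impurity lines of a skeleton to a point. For a vertex, join the two incoming ends by one edge and the two outgoing ends by another. For a self-energy, join its two ends. The result is a connected graph with $n$ points of degree four and $2n$ edges.

Every cut of this graph has an even number of edges. A cut with two edges would make the diagram reducible or would isolate a self-energy insertion. Hence every cut has at least four edges.

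Place kernels $F_e$ on the edges and fix one point. For any weights $0\le w_e\le1/2$ with $\sum_ew_e=n-1$, we claim that
\begin{equation}\label{tree}
\int\prod_e|F_e|\;d^3x_2\cdots d^3x_n\le\prod_e\|F_e\|_{1/w_e}.
\end{equation}

The Nash-Williams--Tutte theorem \cite{NWT} says that a graph has two edge-disjoint spanning trees if every partition of its points into $m$ classes is crossed by at least $2(m-1)$ edges. In our graph at least $2m$ edges cross. So after any two edges are deleted, the remaining $2n-2$ edges split into two spanning trees.

The numbers $1-2w_e$ lie in $[0,1]$ and sum to $2$. They are therefore a convex combination of indicators of pairs of edges. Splitting the complement of each pair into two trees, we obtain weights $\lambda_{\mathcal T}\ge0$ on spanning trees with $\sum\lambda_{\mathcal T}=1$ and $\sum_{\mathcal T\ni e}\lambda_{\mathcal T}=w_e$.

Bound the edges with $w_e=0$ by their suprema. The product of the others equals $\prod_{\mathcal T}\big(\prod_{e\in\mathcal T}|F_e|^{1/w_e}\big)^{\lambda_{\mathcal T}}$. Apply H\"older's inequality and integrate each tree starting from its leaves. This proves (\ref{tree}). The role of spanning trees in the convergence of Feynman integrals is well known; see Ref.~\cite{Pan}.

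\emph{Vertices.} Fix $1/4<w<1/3$. Give the incoming correlation $\Gamma$ the weight $w$. Give the outgoing edge the weight $0$ and the kernel $1$. Each of the $2n-2$ Green functions then gets the weight $\frac12-\frac{w}{2n-2}>\frac13$, so its norm is bounded. For a vertex $U$ we obtain $\|U\Gamma\|_1\le C\ep^{2w}N(\Gamma)$. By (\ref{N}), the vertex and the two propagators after it multiply $N$ by $O(\ep^{2w})$.

If $n\ge3$, give both correlations the weight $w$. The Green functions get $\frac12-\frac{w}{n-1}>\frac13$, and the diagram is $O(\ep^{4w})$.

\emph{Self-energies.} For $n\ge3$, give the closing edge the weight $0$. The Green functions get $\frac{n-1}{2n-1}\ge\frac25$, so $\|\Sigma\|\le C$. The one-line remainder is bounded by Sec.~IV. The subtracted two-line term grows only logarithmically, at large momenta and at the surface. It stands between propagators which fall as the inverse square of the momentum, so it counts as bounded up to powers of $\ln\kappa$. By (\ref{N}), each self-energy insertion thus costs a factor $\ep$, up to logarithms. This completes estimate 1/.

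If $\Sigma$ is the only insertion, the rest of the ladder forms a closing kernel $\Theta$ of the type $\Gamma AG$ or $GA\Gamma$. Then $N(\Theta)\le C\ep$. For $n\ge3$ give $\Theta$ the weight $w$. The Green functions get $\frac{n-1-w}{2n-1}\ge\frac{2-w}{5}>\frac13$, and the diagram is $O(\ep^{1+2w})$. This completes estimate 2/.

\emph{Dressed lines.} A line $G\Sigma G$ has $N\le C$, up to logarithms, and further insertions only make it smaller. By (\ref{N}), in a vertex or in a self-energy with $n\ge3$ it supplies an extra factor $O(\ep^{2/3})$. In the two-line self-energy give it the weight $w$, and give the other two lines $(1-w)/2$. That self-energy is then $o(1)$ and its contribution is $o(\ep)$.

A one-line loop with a dressed propagator is bounded, so it matters only when it stands alone. It then equals the inner self-energy closed by $G\Theta_dG$, where $\Theta_d(\xv)=\Theta(\xv,\xv)=O(\ep)$. If the inner diagram has $n\ge3$, the estimate $O(\ep^{1+2w})$ applies. If $n\le2$, only short distances matter. Both propagators in $G\Theta_dG$ are retarded, so their phases add, and integration by parts over the middle point shows that this kernel is $o(\ep)$ there. In the bulk it is $\Theta_d\,\partial G_B/\partial p_*^2=O(\ep^2)$. This gives estimate 3/.

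\subsection*{2. Local form of the two-line diagrams.}
Every ladder correlation satisfies $|\hat\Gamma|\le C\mu/|p|^2$, because $\int|\hat G|^2dz'\le2\mu/|p|^2$. The kernel $\Theta/\ep$ satisfies the same bound. At fixed $z,z'$, Plancherel's formula gives
\begin{equation}\label{pl}
\int|\Gamma|^2d^2\rho\le C\int_0^{\mu_*}\frac{\mu\,d\mu}{|p|^2}\le C\ep^2\ln\kappa .
\end{equation}

Consider first the terms with $G_R$ inside the insertion. By (\ref{GR}) and (\ref{pl}), a vertex with two factors $G_R$ is $O(\ep^2)$ up to logarithms. With two factors $|G_B|$ it is $O(\ep)$ up to logarithms. The mixed terms are $o(\ep)$ by the Cauchy--Schwarz inequality. In the self-energy, the factor $\ep$ in $\Theta$ and the same bounds make all terms with $G_R$ of order $\ep^2$, up to logarithms.

In the terms with $G_B$ alone, Eq.~(\ref{pl}) bounds the region $r>r_0$ by $C\ep^2\ln\kappa/r_0$. We take $r_0=\ep^{3/4}$, which makes this $o(\ep)$.

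For $r\le r_0$, insert (\ref{G}) into $\Gamma=4\pi g\,GJG^\dagger$. A source at a depth $y<z,z'$ gives the factor
\[
e^{ip(z-y)-ip^*(z'-y)}=e^{i\kappa\mu(z-z')}\,e^{-[(z+z')/2-y]/\mu},
\]
and similarly for $y>z,z'$. With the measure (\ref{mu}), this is (\ref{loc}) with $I=gTJ$. The sources between $z$ and $z'$, the directions $\mu<\ep^{1/2}$, and the terms with $R$ contribute $O(\ep^{1/2})$ to $\Gamma$. Their effect on a vertex is $O(\ep^{1/2}r_0)=o(\ep)$. The same calculation applies to $\Theta$, so the subtracted self-energy acts through its value on shell. The damping of $G_B$ is negligible for $r\le r_0$. Since $\kappa r_0\to\infty$, the radial integrals can finally be extended to infinity.

\subsection*{3. The last pair of propagators.}
Take an isotropic source $e^{iPz}$ and put $\sigma=1+iP\mu$. The ray integral gives $1/\sigma$. The Wigner transform of the two bulk propagators, integrated over the wave number $\kappa x$, gives
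\[
\frac{2\ep}{\pi}\int_0^\infty\frac{x^2\,dx}{(x^2-1+\ep^2P^2/4)^2+\ep^2(1+ixP\mu)^2}.
\]
Drop $\ep^2P^2/4$ and put $x=1$ in the last bracket. The integral is then
\[
\frac{\sqrt{1+i\ep\sigma}+\sqrt{1-i\ep\sigma}}{2\sigma}=\frac1\sigma+O(\ep^2).
\]
In the variable $(x-1)/\ep$, the first-order effect of undoing these two changes is odd and integrable, so it vanishes. Large $P$ are suppressed by the smooth depth window.

At a fixed positive depth the terms with $|R|^2$ are $O(\ep^2)$. The terms linear in $R$ have amplitude $O(\ep)$ and contain the oscillating factor of (\ref{dL}), so they are $o(\ep)$.

\subsection*{4. The sign of $D(1)$.}
Let $B'$ be the part of $B$ with $l\ge2$, and put $H_1=H(1)$. For $g=1$ we have $\Psi=\sqrt3\,\partial_z\psi$. Integration by parts in (\ref{Duh}) gives, for $a=1$,
\[
I_a=\big[4\pi\delta(\sv-\sv_a)-X\big]e^{-z}+\sqrt3H_1\Big[\psi(z)-\int_0^ze^{y-z}\psi(y)\,dy\Big].
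\]
Here $X=0$ for $\mu>0$, and $X=H_1H(m)\,m/(1+m)$ for $\mu=-m<0$. Convolution with $\theta(z)e^{-z}$ has norm one on $L^2$. So the second bracket makes a nonnegative contribution to $D(1)$ in every harmonic $l\ge2$. With $F=\sqrt3\int_0^\infty e^{-z}\tilde\psi\,dz$ we obtain
\begin{equation}\label{D1}
\sqrt3\,D(1)\ge\av{\frac{F}{\sqrt{2-2\mu}}}-F_0-B'(F,X).
\end{equation}
We have used $F_1=0$. The zeroth moment is $F_0=H_1-\sqrt3(1+M)=-0.05477$.

For $\mu>0$ we have $F=H_1/(1+\mu)-\sqrt3(1+M-\mu)$. For $\mu=-m$ we have $\tilde\psi=\int_0^\infty[q(z+mt)-M]e^{-t}dt$. Since $q$ increases to $M$, it follows that $F_0\le F\le0$ for $\mu<0$. Therefore
\[
\av{\frac{F}{\sqrt{2-2\mu}}}-F_0\ge\frac12\Big[H_1\ln(1+\sqrt2)-\sqrt6\Big(M+\frac13\Big)\Big]+\frac{|F_0|}{\sqrt2}>0.041,
\]
\[
\av{(F-F_0)^2}\le\frac12\Big[1-2\sqrt3H_1\Big(\ln2-\frac12\Big)+H_1^2\Big(\frac32-2\ln2\Big)+F_0^2\Big]<0.01 .
\]
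The bounds on $q$ also give $1+\sqrt3m\le H(m)\le\sqrt3(m+M)$. Hence $2m\le X\le4.31m$ and
\[
\av{(X+2\mu-1)^2}\le\tfrac12\big(\tfrac13+1.31^2\big)<1.03 .
\]
The form $B'$ ignores linear functions of $\mu$, and $\av{F^2}=\sum(2l+1)F_l^2$. By the Cauchy--Schwarz inequality, $|B'(F,X)|\le\frac15\sqrt{0.01\cdot1.03}<0.021$. Equation (\ref{D1}) then gives $\sqrt3\,D(1)>0.02$, so $D(1)>0.01$.

\end{document}
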